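\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{titlesec}

\titleformat{\section}[block]{\large\bfseries}{\thesection}{1.0em}{}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{0.5em}{}
\numberwithin{equation}{subsection}

\newcommand{\PAR}[1]{\subsection{#1.}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\Bool}{\mathit{Bool}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\cg}{\mathsf{g}}
\newcommand{\cp}{\mathsf{p}}
\newcommand{\ce}{\mathsf{e}}
\newcommand{\co}{\mathsf{o}}
\newcommand{\NOT}{\mathord{\sim}}
\newcommand{\AND}{\mathbin{\&}}
\newcommand{\BAND}{\mathop{\mbox{\Large\&}}\displaylimits}
\newcommand{\SM}{\mathcal{M}}

\begin{document}

\title{On the Inseparability of Herbrand Skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}
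\maketitle

\begin{abstract}
Voda and Komara proved that for no fixed $n$ can one decide whether an
existential formula with identity has a valid Herbrand disjunction of $n$
disjuncts. We show that the problem cannot even be approximated. The formulas
for which one disjunct suffices are recursively inseparable from the formulas
which are not valid, and indeed from those with a finite countermodel. So the
problem stays undecidable however the number of disjuncts is chosen from the
formula, which answers a question of Voronkov. One binary function symbol and
one constant suffice, and so does one variable if a certain fixed number of
disjuncts is allowed. We also show that the problem of $n$ disjuncts for
formulas with $k$ variables is decidable exactly when $k=n=1$.
\end{abstract}

\section{Introduction}

Herbrand's theorem says that a formula $\psi=\exists\bar x\,\phi(\bar x)$, with
$\phi$ quantifier-free, is valid iff
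\[
\models\phi(\bar a_1)\vee\cdots\vee\phi(\bar a_n)
\]
for some number $n$ and some terms $\bar a_1,\ldots,\bar a_n$. When such terms
exist for a given $n$, the \emph{Herbrand skeleton of size $n$} is called
solvable, and we write $\Sk_n(\psi)$. We obtain an increasing sequence of sets
$\Sk_1\subseteq\Sk_2\subseteq\cdots$ whose union is the set of valid
existential formulas. Many methods of automated theorem proving (ATP) climb
this sequence: they choose $n$, look for the terms, and on failure choose a
larger $n$.

Without identity each $\Sk_n$ is decidable by unification. With identity,
$\Sk_1$ is undecidable by the theorem of Degtyarev and Voronkov on simultaneous
rigid $E$-unification \cite{DV96}. The main theorem of Voda and Komara
\cite{VK95} is that $\Sk_n$ is undecidable for every fixed $n$. Plaisted
\cite{Pla95} and Veanes \cite{Vea97} sharpened the case $n=1$, the latter to two
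variables, and Gurevich and Veanes \cite{GV99} obtained the undecidability of
$\Sk_n$ for Horn formulas with $2n$ variables. For one variable, $\Sk_1$ is
decidable \cite{DGNVV00}.

In all these results $n$ is fixed first, and the hard formulas are then built
for it. A theorem prover sees the formula first. Voronkov \cite{Vor97,Vor98}
therefore asked whether the problem becomes decidable under a suitable
\emph{strategy} which chooses $n$ depending on the formula; see also
\cite{GV99}.

Our main result (Thm.~\ref{main}) is that
\begin{quote}
\emph{no recursive set contains $\Sk_1$ and consists of valid formulas only, or
even of formulas true in all finite structures.}
\end{quote}
This contains the undecidability of every $\Sk_n$, and it answers Voronkov's
question negatively. The reason behind it is a collapse of the sequence: every
formula can be effectively transformed into an existential formula which is in
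$\Sk_1$ if the given formula is valid, and is not valid otherwise
(Thm.~\ref{collapse}). Our second result (Thm.~\ref{class}) determines the number
of variables needed in the theorem of Voda and Komara. One variable suffices
for every $n\geq2$, so that one variable with one disjunct is the only decidable
case.

Sections~\ref{sc:not} and~\ref{sc:sk} contain the notation and the problem.
Section~\ref{sc:sim} simulates propositional logic by terms and states the Main
lemma. Section~\ref{sc:insep} derives the main result from this lemma, and
Sect.~\ref{sc:ml} proves the lemma. Section~\ref{sc:one}, which is independent of
the preceding three, deals with the number of variables.

\section{Notation and Logical Background}\label{sc:not}

\PAR{Terms and formulas}
We work in predicate calculus with the identity $\doteq$, and we reserve $=$
for equality in the metalanguage. As in \cite{VK95}, \emph{semiterms} and
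\emph{semiformulas} may have free variables, whereas \emph{terms} and
\emph{formulas} have none. A bar indicates a finite sequence. When we write
$A(\bar x)$ or $\phi(\bar x)$, all free variables are among $\bar x$.

We write $\models\phi$ when $\phi$ is valid. For quantifier-free formulas this
is decidable. Validity is preserved when constants are uniformly replaced by
terms. A \emph{countermodel} of a formula is a structure in which it is false.

\PAR{Inseparability}\label{words}
Two disjoint sets are \emph{recursively inseparable} if no recursive set
contains the first and is disjoint from the second. A \emph{word implication}
has the form
\begin{equation}\label{eq:word}
u_1=v_1,\ \ldots,\ u_r=v_r\ \Longrightarrow\ u_0=v_0,
\end{equation}
where the $u_i,v_i$ are non-empty words over a finite alphabet. It
\emph{holds} in a semigroup if it is true under every assignment of elements to
the letters. We use the following theorem of Gurevich and Lewis \cite{GL84},
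which goes back to \cite{Gur66}:
\begin{quote}
the word implications which hold in all semigroups are recursively inseparable
from those which fail in some finite semigroup.
\end{quote}

\section{Herbrand Skeletons and Strategies}\label{sc:sk}

\PAR{Solvable skeletons}
An \emph{existential formula with $k$ variables} is a formula
$\psi=\exists x_1\ldots\exists x_k\,\phi(\bar x)$ with $k\geq1$ and $\phi$
quantifier-free. For $n\geq1$, the predicate $\Sk_n(\psi)$ holds iff
$\models\phi(\bar a_1)\vee\cdots\vee\phi(\bar a_n)$ for some terms
$\bar a_1,\ldots,\bar a_n$. These terms form a \emph{solution}.

A solution may contain any function symbols. However, we can replace every
maximal subterm which begins with a symbol foreign to $\phi$ by one fixed
constant. The result is again a solution, because foreign symbols can be
interpreted as functions whose value is always that constant.

\PAR{Trading disjuncts for variables}
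For $\psi=\exists\bar x\,\phi(\bar x)$ and $k\geq1$ put
\[
\psi^{[k]}=\exists\bar x_1\ldots\exists\bar x_k\,
 (\phi(\bar x_1)\vee\cdots\vee\phi(\bar x_k)),
\]
with disjoint sequences of variables $\bar x_i$. This formula is logically
equivalent to $\psi$, and
\begin{equation}\label{eq:trade}
\Sk_n(\psi^{[k]})\quad\text{iff}\quad\Sk_{kn}(\psi).
\end{equation}

\PAR{Strategies}\label{strat}
A \emph{strategy} is a function $f$ which assigns a positive integer
$f(\psi,i)$ to an existential formula $\psi$ and a number $i$. It gives the size
of the skeleton to be tried at the $i$-th attempt. The \emph{$f$-skeleton
problem} is to decide, given $\psi$ and $i$, whether $\Sk_{f(\psi,i)}(\psi)$.
Voronkov's question is whether this is decidable for some $f$ which increases
with $i$.

The reduction of \cite{VK95} does not decide the question. A formula which
codes an unsolvable diophantine equation there has no solution of the intended
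size, but it may have one of a larger size \cite[Par.~6.1]{VK95}. We need a
reduction whose negative instances are not valid at all. Its positive instances
must then have long proofs hidden in a few disjuncts.

\section{Simulation of Propositional Logic}\label{sc:sim}

\PAR{The language $P_K$}
Let $K$ be a finite set of constants which contains five distinct constants
$0,1,\cs,\cg,\cp$. Fix a cyclic permutation $c\mapsto c^+$ of all of $K$. The
language $P_K$ consists of $K$ and of one binary function symbol. We write this
symbol as juxtaposition associating to the left, so $a\,b\,c$ is $(a\,b)\,c$.
All semiterms in this section are in $P_K$.

Let $E$ be the conjunction of the following identities, for all $c,c'\in K$:
\[
\cs\,c\,c'\,0\doteq c,\qquad \cs\,c\,c'\,1\doteq c',\qquad
\cp\,c\doteq c^+,\qquad \cg\,0\doteq0,\qquad \cg\,1\doteq1 .
\]
The formula $E$ has no variables. Terms $a,b$ are \emph{congruent}, in symbols
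$a\approx b$, if $\models E\rightarrow a\doteq b$. We abbreviate
\[
\Bool(x):\quad \cg\,x\doteq0\vee\cg\,x\doteq1,
\qquad\qquad
\Tr(x):\quad \cg\,x\doteq1 .
\]

\PAR{Connectives}
For semiterms $A,B$ we define the semiterms
\begin{align*}
A\supset B&=\cs\,1\,(\cg\,B)\,(\cg\,A), & \NOT A&=A\supset0,\\
A\AND B&=\NOT(A\supset\NOT B), & A\equiv B&=(A\supset B)\AND(B\supset A).
\end{align*}
The sign $\AND$ binds more tightly than $\supset$. On the constants $0,1$ these
operations obey the usual truth tables up to congruence.

A \emph{form} is a semiterm built from variables, $0$, and $1$ by $\supset$. It
is a \emph{tautology} if it is one when read as a propositional formula. An
\emph{instance} of a semiterm is obtained by substituting terms for all its
variables.

\PAR{Lemma}\label{truth}
{\itshape
Let $F(\bar x)$ be a form, and let $\bar\xi$ be elements satisfying $\Bool$ in a
model of $E\wedge0\not\doteq1$. Then $F(\bar\xi)$ satisfies $\Bool$. It satisfies
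$\Tr$ iff $F$ is true when each $x_i$ has the truth value of $\Tr(\xi_i)$. If $F$
is not a variable, then $F(\bar\xi)$ is the denotation of $0$ or of $1$.
}

\begin{proof}
By induction on $F$. If $\cg\,A$ and $\cg\,B$ denote $0$ or $1$, then the
identities for $\cs$ evaluate $A\supset B$ to $0$ or $1$ by the truth table of
implication, and $\cg$ fixes the result.
\end{proof}

\PAR{Universal semiterms}
The constant $\cs$ selects between two constants only. To select between
arbitrary terms, we bring them to the same shape and select at the leaves.
Define
\[
U_0(z,y,y')=\cs\,y\,y'\,z,\qquad
U_{h+1}(z,\bar y,\bar y')=\bigl(U_h(z,\bar y)\bigr)\bigl(U_h(z,\bar y')\bigr),
\]
where $\bar y$ and $\bar y'$ are disjoint. We count constants as terms of height
$0$.

\PAR{Lemma}\label{interp}
{\itshape
For any terms $a_0,a_1$ of height at most $h$ there are constants $\bar c$ such
that $U_h(0,\bar c)\approx a_0$ and $U_h(1,\bar c)\approx a_1$.
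}

\begin{proof}
By induction on $h$. For $h=0$ take the constants $a_0,a_1$ themselves. Now let
the heights be at most $h+1$. Every constant is congruent to $\cp\,c$ for some
$c\in K$. So in all cases $a_j\approx b_j\,b'_j$ for terms $b_j,b'_j$ of height
at most $h$. Apply the inductive hypothesis to $b_0,b_1$ and to $b'_0,b'_1$.
\end{proof}

\PAR{Derivations}\label{deriv}
The \emph{propositional axioms} are the instances of the three forms
\begin{equation}\label{eq:ax}
x\supset(y\supset x),\qquad
(x\supset(y\supset z))\supset((x\supset y)\supset(x\supset z)),\qquad
\NOT\NOT x\supset x .
\end{equation}
The \emph{case axioms} are the terms
\[
A(0)\supset(A(1)\supset A(\NOT a)),
\]
where $a$ is any term and $A(z)$ is any semiterm, not necessarily a form.

A \emph{derivation} is a sequence of terms $e_1,\ldots,e_N$, called its
\emph{lines}. Each $e_i$ must be congruent to an axiom, or else follow by modus
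ponens, which means that $e_l\approx e_j\supset e_i$ for some $j,l<i$. We write
$\vdash_Na$ if $a$ is the last line of a derivation with at most $N$ lines, and
$\vdash a$ if this holds for some $N$. Any line of a derivation may be replaced by
a congruent term.

The schemes (\ref{eq:ax}) with modus ponens are complete for propositional
logic with implication and falsehood \cite{Chu56}, and $1\approx0\supset0$.
Hence for every tautology $F$ there is a number $N_F$ such that all instances of
$F$ have derivations with at most $N_F$ lines. In particular, an inference by a
fixed tautology adds a fixed number of lines. Throughout the paper, the
constants hidden in $O(\cdot)$ are absolute: they depend neither on $K$ nor on
the terms and semiterms involved.

\PAR{Lemma}\label{sound}
{\itshape
If $\vdash_Na$, then there is a set $W$ of at most $3N$ terms such that
\[
\models E\wedge0\not\doteq1\wedge\bigwedge_{w\in W}\Bool(w)\rightarrow\Tr(a).
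\]
}

\begin{proof}
We put into $W$ at most three terms for each line. We show by induction that
every line satisfies $\Tr$ in every model of the antecedent. Congruent terms have
the same denotation there.

For a propositional axiom take the terms substituted for $x,y,z$, and use
Lemma~\ref{truth}. For a line $e_i$ obtained from $e_j$ and $e_j\supset e_i$ take
$e_j$ and $e_i$, and use the same lemma.

For a case axiom $A(0)\supset(A(1)\supset A(\NOT b))$ take $b$, $A(0)$, and
$A(1)$. By Lemma~\ref{truth}, $\NOT b$ denotes $0$ or $1$. So $A(\NOT b)$ has the
same denotation as $A(0)$ or as $A(1)$. The axiom therefore denotes the value of
one of the tautologies $x\supset(y\supset x)$ and $x\supset(y\supset y)$ at
elements satisfying $\Bool$.
\end{proof}

The next lemma is the old device of eliminating a propositional quantifier by
substituting a formula into itself.

\PAR{Lemma}\label{witness}
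{\itshape
For every semiterm $A(z)$ there is a term $b$ such that
$\vdash_{O(1)}A(b)\supset A(0)\AND A(1)$.
}

\begin{proof}
Put $b=\NOT A(1)$ and
\[
B(z)=(z\equiv b)\supset\bigl(A(z)\supset A(0)\AND A(1)\bigr).
\]
With $A(0)$ for $x$ and $A(1)$ for $y$, the terms $B(0)$ and $B(1)$ are instances
of the tautologies
\[
(0\equiv\NOT y)\supset(x\supset x\AND y),\qquad
(1\equiv\NOT y)\supset(y\supset x\AND y).
\]
The case axiom $B(0)\supset(B(1)\supset B(b))$ gives $B(b)$. The antecedent
$b\equiv b$ of $B(b)$ is an instance of a fixed tautology.
\end{proof}

\PAR{Example}
For $c,c'\in K$, the obvious Herbrand disjunction for
\[
\exists x\,(\Tr(c)\vee\Tr(c')\rightarrow\Tr(x))
\]
uses the two witnesses $c$ and $c'$. In a model of
$E\wedge0\not\doteq1\wedge\Bool(c')$ the single witness
$\cs\,c\,c'\,(\cg\,c')$ will do. Lemmas~\ref{interp} and~\ref{witness} merge any
number of witnesses in this way. So far nothing is gained, because each merger
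calls for new instances of $\Bool$, and these are disjuncts too. The following
lemma bounds their total number.

\PAR{Main lemma}\label{ml}
{\itshape
There is a number $N_0$, independent of $K$, such that $\vdash a$ implies
$\vdash_{N_0}a$ for every term $a$.
}

\medskip\noindent
\emph{Proof outline.}
We will shorten every derivation of $N$ lines to one of $O(\log^2N)$ lines in
the same calculus, at the price of much larger terms. A shortest derivation must
then have a bounded number of lines. The full proof is given in
Sect.~\ref{sc:ml}.

\section{Inseparability of $\Sk_n(\psi)$ from Non-validity}\label{sc:insep}

In this section we put $n_0=6N_0+3$.

\PAR{Reduced formulas and their translation}\label{transl}
An existential formula is \emph{reduced} if it has the form
\[
\psi=\exists\bar x\,(\varepsilon(\bar x)\rightarrow\theta(\bar x)),
\]
where $\theta$ does not contain $\doteq$, and $\varepsilon$ is a possibly empty
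conjunction of identities $\alpha(\bar x)\doteq\beta(\bar x)$ in which neither
side is a variable or a constant.

Let $L$ consist of the function and predicate symbols of $\psi$, with a constant
added if there is none. Let $K$ consist of $0,1,\cs,\cg,\cp$ and of a new
constant $\hat h$ for each $h\in L$. We translate the semiterms of $L$, and its
quantifier-free semiformulas without $\doteq$, into semiterms of $P_K$. For a
variable $x$ and for a function or predicate symbol $h$ put
\[
x^\circ=x,\qquad
h(a_1,\ldots,a_r)^\circ=\hat h\,(a_1^\circ)\cdots(a_r^\circ).
\]
The connectives $\neg,\wedge,\rightarrow,\leftrightarrow$ become
$\NOT,\AND,\supset,\equiv$. We translate $\phi\vee\chi$ as
$\NOT\phi^\circ\supset\chi^\circ$, and the empty conjunction as $1$. The
translation commutes with substitution.

Let $\varepsilon'$ be the conjunction of the identities
$\alpha^\circ\doteq\beta^\circ$ for $\alpha\doteq\beta$ in $\varepsilon$. We
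associate with $\psi$ the following formula, which has the same variables:
\[
\psi^*=\exists\bar x\,\bigl(E\wedge0\not\doteq1\wedge\Bool(x_1)\wedge
 \varepsilon'(\bar x)\rightarrow\Tr(\theta^\circ(\bar x))\bigr).
\]

\PAR{Lemma}\label{negative}
{\itshape
If a reduced formula $\psi$ has a countermodel, then so has $\psi^*$. If $\psi$
has a finite countermodel, then so has $\psi^*$.
}

\begin{proof}
Let $\SM$ be a countermodel of $\psi$ with the domain $M$. The domain of the new
structure $\SM^*$ is the disjoint union of $K$, of $M$, and of the set of the
following tuples:
\begin{itemize}
\item $(\cs,c)$ and $(\cs,c,c')$ for $c,c'\in K$;
\item $(\hat h,m_1,\ldots,m_j)$ for $h\in L$ of arity $r$, $1\leq j<r$, and
$m_1,\ldots,m_j\in M$.
\end{itemize}
It is finite if $M$ is. Every constant of $K$ denotes itself, and we regard
$\hat h$ as the tuple with $j=0$. Choose a map $\nu$ from the new domain to $M$
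which is the identity on $M$ and which sends $\hat h$ to $h^{\SM}$ for each
individual constant $h\in L$. The binary operation is defined as follows.
\begin{itemize}
\item For $c,c'\in K$ put $\cp\,c=c^+$, $\cs\,c=(\cs,c)$,
$(\cs,c)\,c'=(\cs,c,c')$, $(\cs,c,c')\,0=c$, and $(\cs,c,c')\,1=c'$.
\item Let $h\in L$ have the arity $r>j$. The product
$(\hat h,m_1,\ldots,m_j)\,\xi$ is $(\hat h,m_1,\ldots,m_j,\nu\xi)$ if $j+1<r$, and
it is $h^{\SM}(m_1,\ldots,m_j,\nu\xi)$ if $j+1=r$. Here the truth values of
predicates are represented by $0,1\in K$.
\item Put $\cg\,\xi=1$ if $\xi=1$, or if $\xi=\hat h$ for a propositional constant
$h$ true in $\SM$.
\item All remaining products are $0$.
\end{itemize}
Then $E$ and $0\not\doteq1$ hold in $\SM^*$, and every element satisfies $\Bool$.

Take any elements $\bar\xi$ of $\SM^*$. By induction on a semiterm $a(\bar x)$ of
$L$, the map $\nu$ sends the value of $a^\circ(\bar\xi)$ in $\SM^*$ to the value
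of $a(\nu\bar\xi)$ in $\SM$. If $a$ is neither a variable nor a constant, then
the first value lies in $M$, so the two values are equal. Since
$\SM\models\varepsilon(\nu\bar\xi)$, we get $\SM^*\models\varepsilon'(\bar\xi)$.

For an atomic $\chi$ without $\doteq$ we have $\SM^*\models\Tr(\chi^\circ(\bar\xi))$
iff $\SM\models\chi(\nu\bar\xi)$. Lemma~\ref{truth} extends this to $\theta$.
Since $\theta(\nu\bar\xi)$ is false in $\SM$, the matrix of $\psi^*$ is false at
$\bar\xi$.
\end{proof}

\PAR{Lemma}\label{positive}
{\itshape
If a reduced formula $\psi$ is valid, then $\Sk_{n_0}(\psi^*)$.
}

\begin{proof}
Call a \emph{replacement} any semiformula
\[
\gamma(\alpha(\bar x))\leftrightarrow\gamma(\beta(\bar x)),
\]
where $\alpha\doteq\beta$ is a conjunct of $\varepsilon$ and $\gamma(z)$ is an
atomic semiformula of $L$ without $\doteq$.

The formulas obtained from $\neg\theta$ and from the replacements by
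substituting terms of $L$ for $\bar x$ are propositionally inconsistent. Indeed,
suppose that a truth assignment satisfies them all. Consider the least
congruence on the terms of $L$ which contains all pairs
$\alpha(\bar a),\beta(\bar a)$. Two terms in the same class are connected by
finitely many exchanges of a subterm $\alpha(\bar a)$ and $\beta(\bar a)$. So the
assignment defines predicates on the quotient, and this gives a countermodel of
$\psi$.

By propositional compactness there are a finite conjunction $\rho(\bar x)$ of
replacements and terms $\bar a_1,\ldots,\bar a_l$, with $l\geq1$, such that
$\bigvee_j(\rho(\bar a_j)\rightarrow\theta(\bar a_j))$ is a propositional
tautology. Put
\[
A(\bar x)=\NOT(\rho^\circ(\bar x)\supset\theta^\circ(\bar x)).
\]
By Par.~\ref{deriv} we have
\begin{equation}\label{eq:many}
\vdash\NOT\bigl(A(\bar a_1^\circ)\AND\cdots\AND A(\bar a_l^\circ)\bigr).
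\end{equation}

For any two sequences $\bar b_0,\bar b_1$ of terms of $P_K$ of the length of
$\bar x$, Lemma~\ref{interp} gives semiterms $\bar B(z)$ with
$\bar B(0)\approx\bar b_0$ and $\bar B(1)\approx\bar b_1$. Lemma~\ref{witness},
applied to $A(\bar B(z))$, then gives terms $\bar b$ such that
$\vdash A(\bar b)\supset A(\bar b_0)\AND A(\bar b_1)$. Using this $l-1$ times in
(\ref{eq:many}), we obtain a single sequence $\bar b$ with $\vdash\NOT A(\bar b)$.
Hence
\[
\vdash\rho^\circ(\bar b)\supset\theta^\circ(\bar b).
\]

Let $\rho_0$ be obtained from $\rho$ by changing the right side of each
replacement into a copy of its left side. The term $\rho_0^\circ(\bar b)$ is an
instance of a tautology, so $\vdash\rho_0^\circ(\bar b)$. Moreover,
\begin{equation}\label{eq:rho}
\models\varepsilon'(\bar b)\rightarrow
 \rho^\circ(\bar b)\doteq\rho_0^\circ(\bar b).
\end{equation}

We apply the Main lemma~\ref{ml} and Lemma~\ref{sound} to the two derivable terms
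$\rho^\circ(\bar b)\supset\theta^\circ(\bar b)$ and $\rho_0^\circ(\bar b)$. Let
$W$ consist of the at most $6N_0$ terms so obtained, together with
$\rho^\circ(\bar b)$ and $\theta^\circ(\bar b)$. By (\ref{eq:rho}) and
Lemma~\ref{truth},
\[
\models E\wedge0\not\doteq1\wedge\bigwedge_{w\in W}\Bool(w)\wedge
\varepsilon'(\bar b)\rightarrow\Tr(\theta^\circ(\bar b)).
\]
So in no structure is the matrix of $\psi^*$ false both at $\bar b$ and at all
sequences $w,\ldots,w$ with $w\in W$. These are at most $n_0$ sequences.
\end{proof}

\PAR{Elimination of constants}\label{pure}
A formula is \emph{pure} if its only non-logical symbols are the binary function
symbol and the constant $\cp$. Since $c\mapsto c^+$ is cyclic, every $c\in K$ is
congruent to one of the terms $\cp,\ \cp\,\cp,\ \cp\,(\cp\,\cp),\ldots$. Replace
each constant of $\psi^*$ by the first such term, and call the resulting pure
formula $\psi^\dagger$.

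The same replacement turns a solution for $\psi^*$ into a solution for
$\psi^\dagger$. Every countermodel of $\psi^*$ satisfies $E$, so the replacement
does not change any denotation in it. Thus Lemmas~\ref{negative}
and~\ref{positive} hold with $\psi^\dagger$ in place of $\psi^*$.

\PAR{Theorem}\label{collapse}
{\itshape
To every formula $\chi$ of predicate calculus one can effectively find a pure
existential formula $\chi'$ such that
\begin{itemize}
\item[\rm(a)] if $\chi$ is valid, then $\Sk_1(\chi')$;
\item[\rm(b)] if $\chi$ is not valid, then $\chi'$ is not valid;
\item[\rm(c)] if $\chi$ has a finite countermodel, then so has $\chi'$.
\end{itemize}
}

\begin{proof}
Bring $\neg\chi$ to a universal form by means of Skolem functions. Replace
$\doteq$ by a new predicate symbol, and add the finitely many universal axioms
saying that it is a congruence. The result is satisfiable iff $\neg\chi$ is, and
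it has a finite model if $\neg\chi$ has. Its negation can be written as a
reduced formula $\psi$ with $\varepsilon$ empty. Take
$\chi'=(\psi^\dagger)^{[n_0]}$, and use Lemmas~\ref{negative} and~\ref{positive},
Par.~\ref{pure}, and (\ref{eq:trade}).
\end{proof}

\PAR{Main theorem}\label{main}
{\itshape
For every $n\geq1$, the existential formulas $\psi$ with $\Sk_n(\psi)$ are
recursively inseparable from the existential formulas with a finite
countermodel. This remains true for pure formulas with $k$ variables whenever
$kn\geq n_0$. In particular, it is true for $n=1$ with $n_0$ variables, and for
$n=n_0$ with one variable.
}

\begin{proof}
Fix $k,n$ with $kn\geq n_0$. Given a word implication (\ref{eq:word}), regard its
letters as unary function symbols, so that each word $u$ gives a semiterm
$u(x)$. With a constant $c$ and a unary predicate symbol $P$, form the reduced
formula
\[
\psi=\exists x\,\Bigl(\bigwedge_{i=1}^ru_i(x)\doteq v_i(x)\rightarrow
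 \bigl(P(u_0(c))\rightarrow P(v_0(c))\bigr)\Bigr).
\]
The formula $\chi=(\psi^\dagger)^{[k]}$ is pure, has $k$ variables, and is
computable from the implication.

Suppose that the implication holds in all semigroups. In a countermodel of
$\psi$ the equations $u_i=v_i$, $1\leq i\leq r$, would hold in the semigroup of
all maps of the domain into itself, whereas $u_0(c)$ and $v_0(c)$ would differ.
So $\psi$ is valid. By Lemma~\ref{positive} and Par.~\ref{pure} we have
$\Sk_{n_0}(\psi^\dagger)$, and so $\Sk_n(\chi)$ by (\ref{eq:trade}).

Suppose that the implication fails in a finite semigroup. Adjoin a unit, let $c$
denote it, and let the letters act by left multiplication with their values
under the falsifying assignment. Let $P$ hold of the value of $u_0$ only. This is
a finite countermodel of $\psi$. By Lemma~\ref{negative} and Par.~\ref{pure},
$\chi$ has a finite countermodel.

A recursive set separating the two classes of formulas would thus separate the
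two classes of word implications in Par.~\ref{words}.
\end{proof}

\PAR{Corollary}\label{cor}
{\itshape
\begin{itemize}
\item[\rm(a)] The $f$-skeleton problem is undecidable for every strategy $f$,
whether $f$ is recursive or not.
\item[\rm(b)] There is no recursive function $F$ such that every $\psi$ with
$\Sk_1(\psi)$ has a valid Herbrand disjunction, with any number of disjuncts,
whose substituted terms have size at most $F(\psi)$.
\end{itemize}
}

\begin{proof}
(a): The set of all $\psi$ with $\Sk_{f(\psi,1)}(\psi)$ contains $\Sk_1$ and
consists of valid formulas. By Thm.~\ref{main} it is not recursive.

(b): We may restrict the terms to the symbols of $\psi$ and one further
constant. Then there are finitely many terms of size at most $F(\psi)$, and we
can decide whether the disjunction of all the corresponding instances is valid.
The formulas passing this test would form a recursive set which contains $\Sk_1$
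and consists of valid formulas.
\end{proof}

\section{Proof of the Main Lemma}\label{sc:ml}

Two known ideas enter the proof. One is that a single identity can act at
unboundedly many places of a term, which Yukami \cite{Yuk84} used to obtain
proofs with a bounded number of lines. The other is the binary search for a
false line of a proof, as in the games of Pudl\'ak and Buss \cite{PB95}. Such a
search gives a logarithmic saving once. Our task is to carry it out inside the
calculus and to make it apply to the case axioms as well, so that it can be
repeated.

In this section all semiterms are in $P_K$, and we identify congruent terms.

\PAR{Balanced conjunctions}
We define conjunctions of $2^d$ semiterms by
\[
\BAND_{i<1}A_i=A_0,\qquad
\BAND_{i<2^{d+1}}A_i=
\Bigl(\BAND_{i<2^d}A_i\Bigr)\AND\Bigl(\BAND_{i<2^d}A_{2^d+i}\Bigr).
\]
By induction on $d$ we also have
\begin{equation}\label{eq:pairs}
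\BAND_{i<2^{d+1}}A_i=\BAND_{i<2^d}(A_{2i}\AND A_{2i+1}).
\end{equation}

\PAR{Lemma}\label{map}
{\itshape
Let $A(\bar x),B(\bar x)$ be semiterms, and let $\bar a_i$ for $i<2^d$ be
sequences of terms.
\begin{itemize}
\item[\rm(a)] If $\vdash_mA(\bar a)\supset B(\bar a)$ for all terms $\bar a$, then
\[
\vdash_{m+O(d)}\BAND_{i<2^d}A(\bar a_i)\supset\BAND_{i<2^d}B(\bar a_i).
\]
\item[\rm(b)] If $\vdash_mB(\bar a)$ for all terms $\bar a$, then
$\vdash_{m+O(d+1)}\BAND_{i<2^d}B(\bar a_i)$.
\end{itemize}
}

\begin{proof}
(a): By induction on $d$, for all choices of the $\bar a_i$ at once. The case
$d=0$ is the assumption. Let $2^{d+1}$ sequences be given. By Lemma~\ref{interp},
choose for each $i<2^d$ semiterms $\bar C_i(z)$ such that
$\bar C_i(0)\approx\bar a_i$ and $\bar C_i(1)\approx\bar a_{2^d+i}$. Put
\[
D(z)=\BAND_{i<2^d}A(\bar C_i(z))\supset\BAND_{i<2^d}B(\bar C_i(z)).
\]
Lemma~\ref{witness} gives a term $b$ with $\vdash_{O(1)}D(b)\supset D(0)\AND D(1)$.
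We derive $D(b)$ by the inductive hypothesis for the $2^d$ sequences
$\bar C_i(b)$. Then we obtain $D(0)\AND D(1)$, and the required term follows by
the tautology
\[
(x\supset y)\AND(x'\supset y')\supset(x\AND x'\supset y\AND y').
\]
The inductive hypothesis has been used only once, and $O(1)$ lines have been
added.

(b): Apply (a) with $A=1$, noting that $1\AND1\approx1$.
\end{proof}

Lemma~\ref{map} performs the same inference on all conjuncts in parallel. The
next lemma lets the inference vary from one conjunct to another.

\PAR{Lemma}\label{select}
{\itshape
For $i<2^d$ let $a_i,b_i$ be terms, and let $u_i$ be one of $a_i,b_i$. Then
\[
\vdash_{O(d+1)}\BAND_{i<2^d}(a_i\AND b_i)\supset\BAND_{i<2^d}u_i .
\]
}

\begin{proof}
Let $h$ bound the heights of all $a_i,b_i$, and put
\[
A(x,\bar y)=U_h(0,\bar y)\AND U_h(1,\bar y),\qquad
B(x,\bar y)=U_h(\NOT x,\bar y).
\]
Every instance of $A\supset B$ follows from one case axiom by a fixed tautology.
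So it has a derivation with $O(1)$ lines, whatever $h$ is. By Lemma~\ref{interp},
choose $\bar c_i$ with $U_h(0,\bar c_i)\approx a_i$ and
$U_h(1,\bar c_i)\approx b_i$. Let $w_i$ be $1$ if $u_i$ is $a_i$, and $0$
otherwise. Then $A(w_i,\bar c_i)\approx a_i\AND b_i$ and
$B(w_i,\bar c_i)\approx u_i$. Now apply Lemma~\ref{map}(a).
\end{proof}

\PAR{Chains}\label{chains}
A \emph{link} is an instance of one of the following eight tautologies:
\begin{gather*}
x\supset x,\qquad x\supset x\AND x,\qquad
x\AND(y\AND z)\supset x\AND y,\qquad x\AND(y\AND z)\supset x\AND z,\\
(x\AND y)\AND(y\supset z)\supset x\AND z,\qquad
x'\supset x'\AND F(x,y,z),
\end{gather*}
where $F$ is one of the three forms (\ref{eq:ax}). A \emph{chain of length $l$}
from $u$ to $v$ is a sequence of terms $u=u_0,u_1,\ldots,u_l=v$ such that every
$u_i\supset u_{i+1}$ is a link.

\PAR{Lemma}\label{chainlemma}
{\itshape
If $d\geq1$ and there is a chain of length at most $2^d$ from $u$ to $v$, then
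$\vdash_{O(d^2)}u\supset v$.
}

\begin{proof}
By repeating the last term we make the length exactly $2^d$. Let $G(\bar x)$ be
the balanced conjunction of the eight tautologies of Par.~\ref{chains}. It is a
fixed tautology. Each link $u_i\supset u_{i+1}$ is one of the eight conjuncts of
some instance $G(\bar a_i)$. Lemma~\ref{map}(b) gives
$\vdash_{O(d)}\BAND_{i<2^d}G(\bar a_i)$. Three applications of Lemma~\ref{select}
pick the right conjunct for each $i$, and so
\[
\vdash_{O(d)}\BAND_{i<2^d}(u_i\supset u_{i+1}).
\]
By (\ref{eq:pairs}) this term is
\[
\BAND_{i<2^{d-1}}\bigl((u_{2i}\supset u_{2i+1})\AND(u_{2i+1}\supset u_{2i+2})\bigr).
\]
Lemma~\ref{map}(a), for the tautology
$(x\supset y)\AND(y\supset z)\supset(x\supset z)$, yields
$\BAND_{i<2^{d-1}}(u_{2i}\supset u_{2i+2})$ in $O(d)$ further lines. After $d$
such halvings we arrive at $u_0\supset u_{2^d}$.
\end{proof}

\PAR{Components}\label{comp}
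A term $u$ is a \emph{component} of itself of depth $0$. If $a\AND b$ is a
component of $u$ of depth $j$, then $a$ and $b$ are components of $u$ of depth
$j+1$.

If $v$ is a component of $u$ of depth $j$, then there is a chain of length $j+1$
from $u$ to $u\AND v$. It passes from $u$ to $u\AND u$, and then descends to $v$
in the second conjunct.

\PAR{Lemma}\label{tochain}
{\itshape
Let $e_1,\ldots,e_N$ be a derivation, and let $u$ be a term which has every case
axiom used in it as a component of depth at most $h$. Then there is a chain of
length $O(N(N+h))$ from $u$ to a term $v\AND e_N$.
}

\begin{proof}
Put $v_0=u$ and $v_i=v_{i-1}\AND e_i$. The lines before $e_i$, and the case axioms
used, are components of $v_{i-1}$ of depth at most $N+h$. It suffices to find a
chain of length $O(N+h)$ from $v_{i-1}$ to $v_i$.

If $e_i$ is a propositional axiom, one link suffices. If it is a case axiom, we
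use Par.~\ref{comp}. If it follows from the earlier lines $e_j$ and
$e_j\supset e_i$, then two uses of Par.~\ref{comp} lead from $v_{i-1}$ to
$v_{i-1}\AND e_j$, and further to $(v_{i-1}\AND e_j)\AND(e_j\supset e_i)$. One more
link leads to $v_i$.
\end{proof}

It remains to derive all the case axioms together. They involve different
semiterms, so they are not given as instances of one semiterm, as
Lemma~\ref{map} requires. We get around this by combining each of the semiterms
with each of the substituted terms.

\PAR{Lemma}\label{compress}
{\itshape
If $d\geq1$ and $\vdash_{2^d}a$, then $\vdash_{O(d^2)}a$.
}

\begin{proof}
Take a derivation of $a$ with at most $2^d$ lines. List its case axioms, adding
arbitrary ones if necessary, as $C_i(\NOT a_i)$ for $i<2^d$, where
\[
C_i(z)=A_i(0)\supset(A_i(1)\supset A_i(z)).
\]
Put $C(z)=\BAND_{i<2^d}C_i(z)$. The term $C(0)$ is a conjunction of instances of
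$x\supset(y\supset x)$, and $C(1)$ is a conjunction of instances of
$x\supset(y\supset y)$. By Lemma~\ref{map}(b), both have derivations with $O(d)$
lines. For every term $b$, the single case axiom
\[
C(0)\supset(C(1)\supset C(\NOT b))
\]
then gives $\vdash_{O(d)}C(\NOT b)$. So Lemma~\ref{map}(b) applies to the semiterm
$C(\NOT x)$, and it gives $\vdash_{O(d)}u$ for
\[
u=\BAND_{j<2^d}C(\NOT a_j)=\BAND_{j<2^d}\ \BAND_{i<2^d}C_i(\NOT a_j).
\]
Every $C_i(\NOT a_i)$ is a component of $u$ of depth $2d$. By Lemma~\ref{tochain}
there is a chain of length at most $2^{2d+O(1)}$ from $u$ to a term $v\AND a$. By
Lemma~\ref{chainlemma} we have $\vdash_{O(d^2)}u\supset v\AND a$, and $a$ follows
in $O(1)$ further lines.
\end{proof}

\PAR{Proof of the Main lemma~\ref{ml}}
Let $a$ be derivable, and let $N$ be the least number of lines in a derivation of
$a$. If $N\geq2$, choose $d\geq1$ with $2^{d-1}<N\leq2^d$. By
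Lemma~\ref{compress} and the minimality of $N$,
\[
2^{d-1}<N\leq\kappa d^2
\]
for an absolute constant $\kappa$. Only finitely many $d$ satisfy
$2^{d-1}<\kappa d^2$. Hence $N$ has a bound which depends neither on $a$ nor on
$K$. \qed

\section{Non-recursiveness of $\Sk_n(\psi)$ for One Variable}\label{sc:one}

By Thm.~\ref{main}, $\Sk_n$ is undecidable for one variable when $n\geq n_0$. We
now prove this for all $n\geq2$. We code computations by the \emph{shifted
pairing} of Plaisted \cite{Pla95}, in the form with finite tree automata due to
Veanes and Gurevich \cite{Vea97,GV99}. That method uses two unknown terms in
different roles. The additional point here is to force different roles on
instances of the same variable. Fix $n\geq2$.

\PAR{Tests}\label{tests}
A \emph{test} is a quantifier-free semiformula $\tau(x)$. The terms
$a_1,\ldots,a_n$ \emph{pass} it if $\models\tau(a_1)\vee\cdots\vee\tau(a_n)$.

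Finitely many tests $\tau_1,\ldots,\tau_t$ can be combined into one. Take new
propositional constants $p_1,\ldots,p_t$, let $\mu_j$ be
$p_j\wedge\bigwedge_{l\neq j}\neg p_l$, and put
\[
\phi(x)=\bigwedge_{j=1}^t(\mu_j\rightarrow\tau_j(x)).
\]
At most one $\mu_j$ holds in a structure, and any one can be made to hold without
affecting the tests. So $a_1,\ldots,a_n$ pass $\phi$ iff they pass every $\tau_j$.

\PAR{Computations}\label{machine}
Let $\Delta$ be a finite alphabet containing a blank $\square$. For a word $r$
over $\Delta\times\Delta$, let $r^{(1)}$ and $r^{(2)}$ be its two projections,
with the trailing blanks deleted. Given a set $R$ of such words and a word $v$,
we say that a word $u$ is \emph{accepted} if
\begin{equation}\label{eq:run}
\bigl(r_1^{(1)},\ldots,r_l^{(1)},v\bigr)=\bigl(u,r_1^{(2)},\ldots,r_l^{(2)}\bigr)
\end{equation}
for some $l\geq0$ and $r_1,\ldots,r_l\in R$. Here $u$ and $v$ are words over
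$\Delta$ without trailing blanks.

We fix $\Delta$, a regular set $R$, and $v$ for which acceptance is undecidable.
To obtain them, take a Turing machine with a one-way infinite tape and an
undecidable halting problem, which can halt only in the configuration $v$. Write
the state into the scanned cell. Let $R$ consist of the pairs of consecutive
configurations, padded by blanks to a common length. This set is regular, since
a step changes at most two adjacent cells.

\PAR{Basic terms}
We now write the binary function symbol as an infix colon associating to the
right. \emph{Basic terms} are built with it from the following constants: the
elements of $\Delta$, the elements $\langle\delta_1,\delta_2\rangle$ of
$\Delta\times\Delta$, and $\ce,\co,\co',\#,c_3,\ldots,c_n$. A word
$\delta_1\ldots\delta_m$ over either alphabet is coded by
$[\delta_1\ldots\delta_m]=\delta_1:\cdots:\delta_m:\ce$. We define pairwise
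disjoint sets of basic terms:
\begin{itemize}
\item $T_1$ consists of the terms $[r_1]:\cdots:[r_l]:\co$ with $l\geq0$ and
$r_1,\ldots,r_l\in R$;
\item $T_2$ consists of all terms built from the constants in
$\Delta\cup\{\ce,\co',\#\}$;
\item $T_i=\{c_i\}$ for $3\leq i\leq n$.
\end{itemize}
Each $T_i$ is recognized by a finite tree automaton. That is, there are a finite
algebra $Q$ for the basic language and a set $Q'\subseteq Q$ such that a basic
term lies in $T_i$ iff its value lies in $Q'$.

\PAR{Lemma}\label{member}
{\itshape
For each $i$ there is a finite set of tests such that arbitrary terms
$a_1,\ldots,a_n$ pass all of them iff some $a_j$ lies in $T_i$.
}

\begin{proof}
Take the elements of $Q$ as new constants. Let $D$ be the conjunction of the
identities which give the multiplication table of $Q$ and the values in $Q$ of
the basic constants. Consider the test
\[
D\rightarrow\bigvee_{q\in Q'}x\doteq q .
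\]
It is passed if some $a_j$ lies in $T_i$. Conversely, extend $Q$ by an absorbing
element, and let all other function symbols have this element as their only
value. The resulting structure satisfies $D$. So if the test is passed, some
$a_j$ contains only basic symbols and constants from $Q$, and its value lies in
$Q'$.

We use $n+1$ copies of this test with pairwise disjoint copies of $Q$. If all are
passed, then the same $a_j$ serves for two of them. It is therefore basic, and it
lies in $T_i$.
\end{proof}

\PAR{Comparing two terms}\label{compare}
Let $u$ be a word over $\Delta$ without trailing blanks. Put
\[
b_1=[v]:\co',\qquad b_2=\co',\qquad S_1(x)=\#:x,\qquad S_2(x)=\#:[u]:x .
\]
For $j=1,2$ let $D_j$ be the conjunction of the identities
\[
\square:\ce\doteq\ce,\qquad \co\doteq b_j,\qquad
\langle\delta_1,\delta_2\rangle\doteq\delta_j\quad(\delta_1,\delta_2\in\Delta).
\]
With a unary predicate symbol $P$, let $\sigma_j(x)$ be the test
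\[
D_j\wedge P(S_j(x))\rightarrow P(x).
\]

Consider the algebra whose elements are the basic terms. In it $\co$ denotes
$b_j$, the constant $\langle\delta_1,\delta_2\rangle$ denotes $\delta_j$, and the
other constants denote themselves. The product of $a$ and $b$ is the term $a:b$,
except that the product of $\square$ and $\ce$ is $\ce$. Let $\pi_j(a)$ be the
value of a basic term $a$ in this algebra.

The algebra satisfies $D_j$, and by induction on $a$ we have
$\models D_j\rightarrow a\doteq\pi_j(a)$. It follows that basic terms
$a_1,\ldots,a_n$ pass $\sigma_j$ iff
\begin{equation}\label{eq:match}
\pi_j(S_j(a_i))=\pi_j(a_{i'})\quad\text{for some } i,i'.
\end{equation}
Indeed, under (\ref{eq:match}) the formulas $\sigma_j(a_i)$ and
$\sigma_j(a_{i'})$ cannot both be false. If (\ref{eq:match}) fails, we falsify all
the disjuncts in the algebra by letting $P$ hold exactly of the values
$\pi_j(S_j(a_i))$.

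\PAR{Lemma}\label{accept}
{\itshape
The word $u$ is accepted iff there are terms $a_i\in T_i$, $1\leq i\leq n$, which
pass $\sigma_1$ and $\sigma_2$.
}

\begin{proof}
For $a_1=[r_1]:\cdots:[r_l]:\co$ in $T_1$ we have
\begin{align*}
\pi_1(S_1(a_1))&=\#:[r_1^{(1)}]:\cdots:[r_l^{(1)}]:[v]:\co',\\
\pi_2(S_2(a_1))&=\#:[u]:[r_1^{(2)}]:\cdots:[r_l^{(2)}]:\co'.
\end{align*}
These two terms are equal iff (\ref{eq:run}) holds. If $u$ is accepted, choose
$a_1$ accordingly, let $a_2$ be the common term, and let $a_i=c_i$ for $i\geq3$.
Then $a_2\in T_2$ and $\pi_j(a_2)=a_2$, so both tests are passed.

Conversely, let terms $a_i\in T_i$ pass both tests. The maps $\pi_j$ preserve the
number of occurrences of $\#$ and of each of $c_3,\ldots,c_n$. In
(\ref{eq:match}) we must have $i'=2$, because only $a_2$ can contain $\#$. We
cannot have $i=2$, because $S_j(a_2)$ has one more $\#$ than $a_2$. We cannot have
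$i\geq3$, because $c_i$ does not occur in $a_2$. So $i=1$ for both tests. Since
$\pi_1$ and $\pi_2$ agree on $T_2$, the two displayed terms are equal.
\end{proof}

\PAR{Theorem}\label{class}
{\itshape
Let $k,n\geq1$. The predicate $\Sk_n(\psi)$, restricted to existential formulas
with $k$ variables, is recursive iff $k=n=1$.
}

\begin{proof}
Let $n\geq2$. Given $u$, use Par.~\ref{tests} to combine $\sigma_1$, $\sigma_2$,
and the tests of Lemma~\ref{member} for $T_1,\ldots,T_n$ into one test $\phi(x)$.
The $n$ sets $T_i$ are disjoint. So $n$ terms pass the tests of
Lemma~\ref{member} iff they can be ordered so that $a_i\in T_i$ for all $i$. By
Lemma~\ref{accept}, $u$ is accepted iff $\Sk_n(\exists x\,\phi(x))$. This proves
non-recursiveness for $k=1$ and $n\geq2$. The case $k=2$, $n=1$ follows by
(\ref{eq:trade}), and vacuous quantifiers give all larger $k$.

Let $k=n=1$. The procedure in \cite[Par.~3.6]{VK95} converts the skeleton into
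finitely many problems of simultaneous rigid $E$-unification in the same single
unknown, such that the skeleton is solvable iff one of them is. Simultaneous
rigid $E$-unification with one variable is decidable \cite{DGNVV00}.
\end{proof}

\section{Conclusion}

The theorem of Voda and Komara left two hopes for ATP. One could try to choose
the size of the skeleton from the formula. Or one could try to get a bound on
the terms by allowing more disjuncts than are necessary. Corollary~\ref{cor}
rules out both. Indeed, by Thm.~\ref{main}, every sound proof procedure which
always terminates misses some formula that has a Herbrand disjunction with a
single disjunct.

Theorem~\ref{main} covers every size of skeletons, and Thm.~\ref{class} gives the
exact number of variables needed for undecidability. We have not determined the
exact number of variables needed for inseparability, that is, the least possible
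value of $n_0$ in Thm.~\ref{main}. By Thm.~\ref{class} it is at least $2$.

\end{document}
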